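\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Surface hopping momentum jumps from the Schr\"odinger equation: convergence, sharp error, and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Green, and Martens [arXiv:2309.14627] obtained the momentum jumps of fewest switches surface hopping (FSSH) from quantum trajectory surface hopping (QTSH), assuming a localized transition with complete population transfer. In this paper, we justify the jumps, together with the rest of the FSSH algorithm, directly from the Schr\"odinger equation. We treat a Gaussian wavepacket passing once through an avoided crossing, in any number of dimensions and with any transition probability strictly between zero and one. Accuracy is measured by the $L^1$ distance between state-resolved Husimi distributions, which is sensitive to displacements as small as the jumps. We prove that the error of unmodified FSSH is exactly of order $\eps^{1/4}$, where $\eps$ is the scaled Planck constant. We also find the limiting error of a general momentum rule. Within a broad class, it vanishes only if the jump conserves energy and points along the nonadiabatic coupling vector to leading order. The error of QTSH, and that of velocity rescaling at oblique incidence, do not tend to zero.
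\end{abstract}

\maketitle

\section{Introduction}

Simulations of electronically nonadiabatic processes in large molecules rely mainly on classical trajectories, most often through Tully's fewest switches surface hopping (FSSH).\cite{tully} An FSSH trajectory moves on one adiabatic surface, carries a set of electronic amplitudes, and changes surface at a random time determined by those amplitudes. At each hop, its momentum is shifted along the nonadiabatic coupling vector by the amount that conserves its energy.

This jump was introduced on physical grounds, and alternatives remain in use. Many calculations rescale the whole velocity instead. Quantum trajectory surface hopping (QTSH) replaces the jumps by a continuous force and conserves energy only on average.\cite{martens,dupuy} It is natural to ask which of these prescriptions agree with quantum mechanics, and how closely.

Several arguments support Tully's choice. They come from semiclassical scattering theory\cite{pechukas,herman,coker} and from approximations to the quantum-classical Liouville equation.\cite{subotnik,kapral} In the mapping approach to surface hopping, the same jump follows from the equations of motion,\cite{mash} which match the quantum-classical Liouville equation to first order in time at high kinetic energy.\cite{furlanetto} Huang, Green, and Martens\cite{hgm} integrated the QTSH force across a transition, holding the nuclear variables fixed and assuming complete population transfer. They obtained the FSSH jump to first order in the energy gap. None of these arguments bounds the error of FSSH after a finite time.

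The rigorous results known to us concern other descriptions of the dynamics. Hagedorn and Joye\cite{hj} found the leading form of a wavepacket after an avoided crossing. Lu and Zhou\cite{lu} proved convergence of a hopping method whose trajectories carry complex weights and Gaussian wavefunctions. Fermanian Kammerer and Lasser\cite{fkl} proved convergence of a method that hops once, at the minimum gap, with the Landau--Zener probability. Their theorem covers general initial states and is uniform in the gap. However, its observables are fixed as the scaled Planck constant $\eps$ tends to zero, while the jump is of order $\sqrt\eps$ where transitions occur. Such observables cannot distinguish one jump direction from another in the limit.

In this paper, we compare FSSH with the Schr\"odinger equation on the scale $\sqrt\eps$, which is also the width of a wavepacket. We show that the unmodified algorithm, with its multiple hops and without a decoherence correction, reproduces both outgoing packets of an avoided crossing. The error is bounded above and below by multiples of $\eps^{1/4}$. We then show that Tully's jump is necessary for convergence, and that QTSH does not converge on this scale. We assume neither a mixed quantum-classical equation nor complete transfer, and the consistency of hops and amplitudes is proved as part of the argument.

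The paper is organized as follows. Section~\ref{sec:theory} defines the system and finds its outgoing quantum state. Section~\ref{sec:fssh} describes FSSH and introduces variables in which the jumps disappear. In Sec.~\ref{sec:derivation}, we derive the upper and lower error bounds. Section~\ref{sec:other} treats other momentum rules and QTSH, and Sec.~\ref{sec:discussion} discusses the scope of the results.

\section{Theory}\label{sec:theory}

\subsection{The two state system}

We use mass-weighted coordinates $q\in\mathbb R^n$ and write $z=(q,p)$. The Schr\"odinger equation is $i\eps\partial_t\psi=\hat H\psi$, with
\begin{equation}\label{eq:H}
\hat H=-\frac{\eps^2}{2}\nabla^2+
\begin{pmatrix}U+b&\sqrt\eps\,g\\ \sqrt\eps\,g&U-b\end{pmatrix}.
\end{equation}
The real functions $U$, $b$, and $g>0$ are smooth and independent of $\eps$. We take $\hat H$ to be self-adjoint on a domain containing the smooth functions of compact support. The factor $\sqrt\eps$ selects the regime in which both outcomes of a crossing have finite probability.

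The diabatic potentials are $U_k=U+kb$, with $k=\pm1$ and basis vectors $e_k$. They cross on the \emph{seam} $b=0$. We define
\begin{equation}
h=b/g,\qquad x=h/\sqrt\eps=\cot\phi ,
\end{equation}
where $\phi\in(0,\pi)$ is the mixing angle. The adiabatic states are $\chi_+=(\cos\frac\phi2,\sin\frac\phi2)$ and $\chi_-=(-\sin\frac\phi2,\cos\frac\phi2)$. Their energies and coupling vector are
\begin{align}
V_\sigma&=U+\sigma g\sqrt{h^2+\eps},\qquad\sigma=\pm1,\label{eq:V}\\
d&=\chi_+\cdot\nabla\chi_-=\frac{\nabla h}{2\sqrt\eps\,(1+x^2)}.\label{eq:d}
\end{align}
The gap is $\eps\omega=V_+-V_-$. At a fixed distance from the seam, $d=O(\sqrt\eps)$, and $V_\sigma$ equals $U_k$ up to $O(\eps)$, with $k=\sigma\,\mathrm{sgn}\,h$.

Let $z_*=(q_*,p_*)$ be a point at which the seam is crossed transversally:
\begin{equation}
b(q_*)=0,\qquad \nu=\nabla b(q_*),\qquad \mu=\nu\cdot p_*>0 .
\end{equation}
We write $g_*=g(q_*)$. Let $z_k(t)=(q_k(t),p_k(t))$ be the classical trajectory on $U_k$ with $z_k(0)=z_*$, and let $M_k(t,t')$ be the linearized flow along it. The system starts at time $-T$ in the adiabatic state $\sigma_0$, which corresponds to $k_0=-\sigma_0$. We assume a single passage: $b(q_{k_0}(t))<0$ for $-T\le t<0$, and $b(q_\pm(t))>0$ for $0<t\le T$.

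The initial state is
\begin{equation}
\psi(-T)=\chi_{\sigma_0}(q)\,\eps^{-n/4}e^{ip_0\cdot(q-q_0)/\eps}
f\Big(\frac{q-q_0}{\sqrt\eps}\Big),
\end{equation}
where $(q_0,p_0)=z_{k_0}(-T)$ and $f$ is a fixed, normalized, centered complex Gaussian. The Wigner function of its nuclear factor is the probability density of $z_{k_0}(-T)+\sqrt\eps\,\zeta_0$, where $\zeta_0$ is a centered Gaussian vector.

Throughout, $\eps$ is small, $\Lambda=\ln(1/\eps)$, $\av x=(1+|x|^2)^{1/2}$, and $[a]_+=\max(a,0)$. Constants $C$ may depend on the data above but not on $\eps$.

\subsection{The Landau--Zener amplitudes}

The electronic dynamics at the seam are modeled by
\begin{equation}\label{eq:LZ}
iu'=\gamma_*(x\tau_z+\tau_x)u,\qquad \gamma_*=g_*^2/\mu,
\end{equation}
where $\tau_z,\tau_x$ are Pauli matrices and a prime denotes $d/dx$. We use two classical facts.\cite{zener,wasow} First, for each $k$ and each half-line there is a basic solution $e^{-ik\gamma_*x^2/2}a(x)$ with
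\begin{equation}\label{eq:basic}
a(x)\sim|x|^{-ik\gamma_*/2}\big(e_k+a^{(1)}x^{-1}+\cdots\big),
\end{equation}
and this expansion may be differentiated term by term. Second, let $u$ be the basic solution with $k=k_0$ on the negative half-line. On the positive half-line it is a combination of the two basic solutions, whose coefficients have squared moduli
\begin{equation}
P_{k_0}=e^{-\pi\gamma_*},\qquad P_{-k_0}=1-e^{-\pi\gamma_*}.
\end{equation}

After removal of a common phase, the adiabatic components $A_\sigma=\chi_\sigma\cdot u$ obey
\begin{equation}\label{eq:A}
A_\sigma'=-i(\sigma-\sigma_0)\gamma_*\av xA_\sigma-\frac{\sigma A_{-\sigma}}{2\av x^2}.
\end{equation}
Inserting Eq.~(\ref{eq:basic}) and comparing powers shows that the smaller adiabatic component of each basic solution is $O(|x|^{-3})$. Therefore
\begin{equation}\label{eq:Adecay}
\begin{aligned}
|A_{-\sigma_0}(x)|&\le C\av x^{-3}&&(x\le0),\\
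|A_\sigma(x)|^2&=P_\sigma+O(x^{-3})&&(x\ge1).
\end{aligned}
\end{equation}

\subsection{The outgoing wavepackets}

The leading form of $\psi(T)$ is due to Hagedorn and Joye.\cite{hj} We need a remainder smaller than $\eps^{1/4}$, so we give a derivation that provides one.

With $y=(q-q_k(t))/\sqrt\eps$, define the thawed Gaussians\cite{heller}
\begin{equation}
\varphi_k=\eps^{-n/4}e^{i[\mathcal S_k+p_k\cdot(q-q_k)]/\eps}f_k(t,y).
\end{equation}
Here $\mathcal S_k(t)$ is the classical action measured from $t=0$, and $i\partial_tf_k=\frac12[-\nabla_y^2+y\cdot U_k''(q_k)y]f_k$. We set $f_{k_0}(-T)=f$ and
\begin{equation}\label{eq:chirp}
f_k(0,y)=e^{-i(k-k_0)(\nu\cdot y)^2/2\mu}f_{k_0}(0,y).
\end{equation}
We write $O_k(r)$ for a function bounded by $r|\varphi_k|$ times a polynomial in $|y|$. Its $L^2$ norm is $O(r)$. The packet $\varphi_k$ solves the scalar Schr\"odinger equation on $U_k$ up to $O_k(\eps^{3/2})$. We cut it off smoothly in a small fixed ball around $q_k(t)$. This introduces only exponentially small errors and lets us treat all coefficients as having bounded derivatives.

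Next, split $u=u_++u_-$. To form $u_{-k_0}$, take the outgoing term of type $-k_0$, extend it to all $x$ as a solution of Eq.~(\ref{eq:LZ}), and multiply it by a smooth switch that is 0 for $x\le-1$ and 1 for $x\ge1$. The sources
\begin{equation}
j_k=iu_k'-\gamma_*(x\tau_z+\tau_x)u_k
\end{equation}
are supported in $|x|\le1$ and satisfy $j_++j_-=0$. By Eq.~(\ref{eq:basic}), the functions $a_k=e^{ik\gamma_*x^2/2}u_k$ are bounded, $a_k''=O(\av x^{-2})$, and
\begin{equation}\label{eq:aprime}
a_k'=-\frac{ik\gamma_*x}{2\av x^2}\,a_k+O(\av x^{-2}).
\end{equation}
Our approximate solution is
\begin{equation}
\Psi=\sum_ke^{i\vartheta_k(t)}\varphi_k(t,q)\,a_k(x(q)).
\end{equation}
The term $k=-k_0$ vanishes identically near a small fixed negative time, because $x<-1$ on the support of the cutoff. We define it to be zero at earlier times.

Let $x_k(t)=x(q_k(t))$. By transversality and the single passage assumption, $|x_k|$ is comparable to $|t|/\sqrt\eps$. Also $|x-x_k|\le C|y|$, so $\av x^{-1}\le C\av y\av{x_k}^{-1}$. Using $\eps\nabla\varphi_k=ip_k\varphi_k+O_k(\sqrt\eps)$, we find
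\begin{multline}\label{eq:residual}
(i\eps\partial_t-\hat H)\varphi_ka_k=i\sqrt\eps\,\ell_k\varphi_ka_k'\\
+\sqrt\eps\,\frac g{\gamma_*}\,\varphi_ke^{ik\gamma_*x^2/2}j_k+O_k(\eps/\av{x_k}),
\end{multline}
where $\ell_k(t)=p_k\cdot\nabla h(q_k)-g(q_k)/\gamma_*$. The definition of $\gamma_*$ gives $\ell_k(0)=0$, and so $|\ell_k|\le C\sqrt\eps\,|x_k|$.

We choose $\vartheta_k(0)=0$ and
\begin{equation}
\dot\vartheta_k=\frac{k\gamma_*x_k\ell_k}{2\sqrt\eps\,\av{x_k}^2}=O(1).
\end{equation}
By Eq.~(\ref{eq:aprime}), this phase cancels the first term on the right of Eq.~(\ref{eq:residual}) up to $O_k(\eps/\av{x_k})$.

The two source terms nearly cancel each other. Put $t=\sqrt\eps\,s$ and $q=q_*+p_*t+\sqrt\eps\,\bar y$. On the support of $j_k$ we have $\av s\le C\av y$, so the Gaussians are negligible unless $|s|,|\bar y|\le\eps^{-1/10}$. In this region, Taylor expansion and Eq.~(\ref{eq:chirp}) give the $k$-dependent part of the phase of $\varphi_k$ as
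\begin{equation}
-k\Big[\frac{\mu s^2}2+s\,\nu\cdot\bar y+\frac{(\nu\cdot\bar y)^2}{2\mu}\Big]
=-\frac{k(\mu s+\nu\cdot\bar y)^2}{2\mu}.
\end{equation}
This is $-k\gamma_*x^2/2$ up to $\sqrt\eps$ times a polynomial in $|s|$ and $|\bar y|$. All other relative differences between the two packets, including $\vartheta_k$, have the same bound. Since $j_++j_-=0$, the sum of the source terms has norm $O(\eps/\av s)$.

The whole residual of $\Psi$ thus has norm at most $C\eps/\av{t/\sqrt\eps}$. Unitarity bounds the accumulated error by $\eps^{-1}$ times its time integral, which is $O(\sqrt\eps\Lambda)$. At $t=\pm T$, Eq.~(\ref{eq:basic}) lets us replace $a_k$ by a constant multiple of $e_k$, with error $O_k(\sqrt\eps)$. We conclude that, up to constant phases,
\begin{equation}\label{eq:out}
\big\|\chi_k\cdot\psi(T)-\sqrt{P_k}\,\varphi_k(T)\big\|\le C\sqrt\eps\,\Lambda .
\end{equation}

This state has a classical description. Define the \emph{ideal path} of type $k$ to follow $U_{k_0}$ up to the seam and $U_k$ afterward, with $z$ continuous. A displacement $\sqrt\eps(y,\eta)$ at $t=0$ shifts the crossing time by $-\sqrt\eps\,\nu\cdot y/\mu$. The linearization of the ideal path is therefore
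\begin{equation}
\begin{gathered}
L_k=M_k(T,0)\,\Sigma_k\,M_{k_0}(0,-T),\\
\Sigma_k(y,\eta)=\big(y,\ \eta-(k-k_0)\nu(\nu\cdot y)/\mu\big).
\end{gathered}
\end{equation}
The shear $\Sigma_k$ is exactly the effect of Eq.~(\ref{eq:chirp}) on a Wigner function, and quadratic Hamiltonians transport Wigner functions classically. Hence the Wigner function of $\varphi_k(T)$ is the density of $z_k(T)+\sqrt\eps\,L_k\zeta_0$.

Let $Q_k$ be the Husimi function of $\chi_k\cdot\psi(T)$, that is, its Wigner function convolved with $(\pi\eps)^{-n}e^{-|z|^2/\eps}$. We express it as a density in $\zeta=(z-z_k(T))/\sqrt\eps$. Let $G_k$ be the density of $L_k\zeta_0$ convolved with $\pi^{-n}e^{-|\zeta|^2}$. A Husimi function is the squared modulus of an isometric transform, so Eq.~(\ref{eq:out}) gives
\begin{equation}\label{eq:Q}
\|Q_k-P_kG_k\|_{L^1}\le C\sqrt\eps\,\Lambda .
\end{equation}

\section{Fewest switches surface hopping (FSSH)}\label{sec:fssh}

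An FSSH trajectory starts at $z_{k_0}(-T)+\sqrt\eps\,\zeta_0$ in the state $\sigma_0$, with $c_{\sigma_0}=1$. Between hops, $\dot q=p$ and $\dot p=-\nabla V_\sigma$. Both amplitudes evolve according to
\begin{equation}\label{eq:c}
\dot c_\pm=-\frac i\eps V_\pm c_\pm\mp(d\cdot p)\,c_\mp .
\end{equation}
The trajectory leaves its current state $\sigma$ at the rate
\begin{equation}\label{eq:rate}
\big[2\sigma(d\cdot p)\,\mathrm{Re}(c_{-\sigma}/c_\sigma)\big]_+ .
\end{equation}
At a hop, the component $p_d$ of the momentum along $d$ becomes
\begin{equation}\label{eq:jump}
\mathrm{sgn}(p_d)\sqrt{p_d^2+2\sigma\eps\omega}\,,
\end{equation}
and the other components are unchanged. Any treatment of frustrated hops may be used. If a trajectory ever ceases to be defined, it may be assigned arbitrary final values. Both possibilities lie inside exceptional events whose probabilities we bound below.

Let $Q^{SH}_k$ be the distribution at time $T$ of the trajectories in state $k$, convolved with the same Gaussian as $Q_k$. We measure the error by
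\begin{equation}
\mathcal D=\sum_k\|Q_k^{SH}-Q_k\|_{L^1}.
\end{equation}
This controls every bounded function of the electronic state and the Husimi variables, however rapidly it varies.

The jump resembles refraction at a potential step, a familiar analogy.\cite{runeson} For Eq.~(\ref{eq:H}) the analogy leads to an exact simplification. Near $q_*$, use coordinates $(h,Y)$ with conjugate momenta $(\Pi_h,\Pi_Y)$. By Eq.~(\ref{eq:V}), the active potential is $U+\lambda g$, where
\begin{equation}
\lambda=\sigma\sqrt{h^2+\eps}
\end{equation}
does not depend on $Y$. The equations for $\dot h$, $\dot Y$, and $\dot\Pi_Y$ therefore contain $\lambda$ but not its derivative.

Let $E=\frac12|p|^2+U+\lambda g$. At $z_*$ we have $\partial E/\partial\Pi_h=\dot h=\mu/g_*>0$, so we can solve smoothly for $\Pi_h$ on the branch $\dot h>0$. We then take $h$ as the independent variable, as in the classical reduction by the energy integral. The vector $w=(Y,\Pi_Y,t,E)$ obeys
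\begin{equation}\label{eq:w}
\frac{dw}{dh}=\mathcal F(w,h,\lambda).
\end{equation}
The function $\mathcal F$ is independent of $\eps$ and smooth near $(w_*,0,0)$, where $w_*$ corresponds to $z_*$ at $t=0$.

By Eq.~(\ref{eq:d}), a jump along $d$ changes only $\Pi_h$. It follows that \emph{Eq.~(\ref{eq:jump}) is the unique rule that keeps $w$ continuous and preserves the sign of $\dot h$}. This statement is exact for the finite jump. FSSH is thus Eq.~(\ref{eq:w}) with a coefficient $\lambda$ that changes sign at random points. The ideal path solves the same equation with
\begin{equation}
\lambda^{\rm id}=k_0h\quad(h<0),\qquad \lambda^{\rm id}=kh\quad(h>0).
\end{equation}

Fix a small $h_0$, and call the part of a trajectory near $t=0$ with $|h|\le h_0$ its \emph{passage}. We choose $h_0$ so that a solution entering near the reference trajectory stays in the domain of $\mathcal F$, with $\dot h$ bounded below, for any $|\lambda(h)|\le2h_0$. No hop in the passage is then frustrated, however many hops occur.

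In the passage, after removal of a common phase, Eq.~(\ref{eq:c}) becomes Eq.~(\ref{eq:A}) with $\gamma_*$ replaced by
\begin{equation}
\gamma=g/\dot h .
\end{equation}
This is a smooth function of $(w,h,\lambda)$, equal to $\gamma_*$ at $(w_*,0,0)$. The hopping rate per unit $x$ is
\begin{equation}\label{eq:r}
r_\sigma=\av x^{-2}\big[\sigma\,\mathrm{Re}(c_{-\sigma}/c_\sigma)\big]_+ .
\end{equation}

\section{Derivation of FSSH from the Schr\"odinger equation}\label{sec:derivation}

We now establish our main result.

\medskip\noindent\textbf{Theorem 1.} \emph{Under the assumptions of Sec.~\ref{sec:theory}, there are constants $C_1,C_2>0$ such that, for all sufficiently small $\eps$, the error of FSSH satisfies}
\begin{equation}\label{eq:main}
C_1\eps^{1/4}\le\mathcal D\le C_2\eps^{1/4}.
\end{equation}

Until we average over it at the end, we condition on $\zeta_0$ and assume $m=1+|\zeta_0|\le\Lambda$. The excluded initial points have probability smaller than any power of $\eps$. We set
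\begin{equation}
S=\eps^{-1/8},\qquad X=\eps^{-1/3}.
\end{equation}
Call a trajectory \emph{regular} if all its hops occur in the passage, with $-S\le x\le X$. Let $x_{\max}$ be the largest $|x|$ at which it hops, or zero if it does not hop.

\subsection{The nuclear motion}

Consider a regular trajectory that ends in state $k$, and compare it with the ideal path of type $k$ from the same initial point. For $|x|>x_{\max}$, the functions $\lambda$ and $\lambda^{\rm id}$ have the same sign and differ by at most $\eps/\sqrt{h^2+\eps}$. For $|x|\le x_{\max}$, they differ by at most a further $2|h|$. Therefore
\begin{equation}
\int|\lambda-\lambda^{\rm id}|\,dh\le C\eps(\Lambda+x_{\max}^2).
\end{equation}
Gronwall's inequality applied to Eq.~(\ref{eq:w}) gives the same bound for $|w-w^{\rm id}|$. Outside the passage the forces differ by $O(\eps)$. Define
\begin{equation}
\zeta_T=\frac{z(T)-z_k(T)}{\sqrt\eps},\qquad\delta=\zeta_T-L_k\zeta_0 .
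\end{equation}
Linearizing the ideal path, we obtain
\begin{equation}\label{eq:delta}
|\delta|\le C\sqrt\eps\,(m^2+\Lambda+x_{\max}^2).
\end{equation}

\subsection{The electronic amplitudes}

Before the passage, $d=O(\sqrt\eps)$. Hence $|c_{-\sigma_0}|=O(\sqrt\eps)$ on entry, and the probability of an earlier hop is $O(\eps)$.

Suppose that no hop occurs before $x=-S$. We compare $w$ with the reference trajectory $z_{k_0}$, for which $\lambda=k_0h$. Gronwall's inequality bounds the difference by $C(m\sqrt\eps+\eps S^2+h^2)$, whatever the later hops. It follows that
\begin{equation}\label{eq:gamma}
|\gamma-\gamma_*|\le Cm\sqrt\eps\,\av x
\end{equation}
throughout the passage.

Choose the constant phase of $c$ so that $|c-A|=O(\sqrt\eps)$ on entry. The difference $c-A$ obeys an equation with a skew-Hermitian generator and a source of modulus $2|\gamma-\gamma_*|\av x|A_{-\sigma_0}|$. Equations~(\ref{eq:Adecay}) and (\ref{eq:gamma}) then give
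\begin{equation}\label{eq:cA}
|c(x)-A(x)|\le Cm\sqrt\eps\,\big(\Lambda+[x]_+^3\big).
\end{equation}

Fix $a_0>0$ and $x_0\ge2/a_0$ such that $|A_\pm|\ge a_0$ for $x\ge x_0$. Beyond any $x>0$, the moduli $|c_\pm|$ can change by at most $1/2x$ in the passage. On a regular trajectory they change by only $O(\sqrt\eps)$ afterward. They therefore remain above $a_0/2$ beyond $x_0$, and $r_\sigma\le C/x^2$ there. For $x_0\le x\le X$, this gives
\begin{equation}\label{eq:latehop}
\Prob(\text{a hop occurs later than }x)\le C/x .
\end{equation}

\subsection{The hopping statistics}

Let $\bar\sigma(x)$ be the two state Markov process that starts in $\sigma_0$ at $x=-\infty$ and hops at the rates $\bar r_\sigma$ obtained by putting $A$ for $c$ in Eq.~(\ref{eq:r}). We call it the \emph{Landau--Zener chain}. It is a jump process of Bell's type,\cite{bell} and its rates are singular at the isolated zeros of $A_\sigma$. We recall the argument of Georgii and Tumulka\cite{gt} that it is well defined.

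The populations $\rho_\sigma=|A_\sigma|^2$ satisfy
\begin{equation}\label{eq:master}
\rho_\sigma'=\bar r_{-\sigma}\rho_{-\sigma}-\bar r_\sigma\rho_\sigma,\qquad
\bar r_\sigma\rho_\sigma\le\frac{|A_+A_-|}{\av x^2}.
\end{equation}
Thus $\bar r_\sigma\ge-(\ln\rho_\sigma)'$, and the chain leaves a state before its amplitude vanishes. By induction on $j$ in the integrated form of Eq.~(\ref{eq:master}), the probability of being in $\sigma$ after at most $j$ hops is at most $\rho_\sigma$. The flux is integrable, so the expected number of hops is finite. The two occupation probabilities then sum to one, and
\begin{equation}\label{eq:consistent}
\Prob(\bar\sigma(x)=\sigma)=|A_\sigma(x)|^2 .
\end{equation}
By Eqs.~(\ref{eq:Adecay}) and (\ref{eq:master}), a hop of the chain before $-x$ has probability $O(x^{-4})$.

We run the chain and the trajectory together. While their histories agree, they hop jointly at the rate $\min(r_\sigma,\bar r_\sigma)$ and separate at the rate $|r_\sigma-\bar r_\sigma|$. We stop if either hops before $-S$.

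For $x\le x_0$, Eq.~(\ref{eq:cA}) gives $|c-A|\le\eta$ with $\eta=Cm\sqrt\eps\Lambda$. If $|A_\sigma|>2\eta$, then
\begin{equation}
\Big|\frac{c_{-\sigma}}{c_\sigma}-\frac{A_{-\sigma}}{A_\sigma}\Big|
\le\frac{\eta}{|c_\sigma A_\sigma|}\le\frac{2\eta}{|A_\sigma|^2}.
\end{equation}
The occupation probability in Eq.~(\ref{eq:consistent}) cancels the denominator. Separation from such states therefore has probability at most $4\pi\eta$.

We must also bound the probability that the chain ever occupies a state with $|A_\sigma|\le2\eta$. Let $\Theta$ equal 1 on $[0,2\eta]$ and 0 beyond $4\eta$, and be linear in between. The probability is at most the expected total increase of $\Theta(|A_{\bar\sigma}|)$, which starts at zero. For each state, hops into it contribute at most $4\eta\av x^{-2}$ per unit $x$, by Eq.~(\ref{eq:master}). Continuous change contributes at most $(4\eta)^2(2\eta)^{-1}(2\av x^2)^{-1}=4\eta\av x^{-2}$. The total is at most $16\pi\eta$.

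For $x\ge x_0$ the amplitudes are bounded below, so $|r_\sigma-\bar r_\sigma|\le C|c-A|/x^2$. Collecting these estimates, for $x_0\le x\le S$ the two histories agree up to $x$, with no hop before $-S$, except with probability
\begin{equation}\label{eq:couple}
Cm\sqrt\eps\,(\Lambda+x^2)\le Cm\eps^{1/4}.
\end{equation}

Together with Eq.~(\ref{eq:latehop}), this shows that a trajectory is regular except with probability $Cm\eps^{1/4}$. It also gives $\Prob(x_{\max}>x)\le C/x+Cm\eps^{1/4}$. Integrating this tail in Eq.~(\ref{eq:delta}) yields
\begin{equation}\label{eq:Edelta}
\Ex\min(1,|\delta|)\le Cm^2\eps^{1/4}.
\end{equation}

\subsection{The late hops}

Hops beyond $S$ have probability of order $\eps^{1/8}$, so we cannot discard them. We show that their two fluxes cancel.

For $x\ge S$, Eqs.~(\ref{eq:Adecay}) and (\ref{eq:cA}) and the bound on the change of the moduli give $|c_\sigma|=\sqrt{P_\sigma}+O(m/S)$. With $\theta=\arg(c_+\bar c_-)$, we then have
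\begin{align}
r_\sigma&=\sqrt{\frac{P_{-\sigma}}{P_\sigma}}\,\frac{[\sigma\cos\theta]_+}{x^2}+O\Big(\frac m{Sx^2}\Big),\\
\theta'&=-2\gamma_*x+O(x^{-1}+m\sqrt\eps\,x^2).
\end{align}
Write $[\sigma\cos\theta]_+=1/\pi+dK/d\theta$, where $K$ is periodic. Then
\begin{equation}
\frac1{x^2}\frac{dK}{d\theta}=-\frac1{2\gamma_*x^3}\frac{dK}{dx}+O\Big(\frac1{x^4}+\frac{m\sqrt\eps}x\Big).
\end{equation}
We integrate by parts along a stretch without hops. For $S\le x_1<x_2\le X$, the result is
\begin{multline}\label{eq:average}
\int_{x_1}^{x_2}r_\sigma\,dx=\frac1\pi\sqrt{\frac{P_{-\sigma}}{P_\sigma}}\Big(\frac1{x_1}-\frac1{x_2}\Big)\\
+O\Big(\frac m{Sx_1}+m\sqrt\eps\Lambda\Big).
\end{multline}

At $x=S$, state $\sigma$ has probability $P_\sigma+O(m\eps^{1/4})$, by Eqs.~(\ref{eq:Adecay}), (\ref{eq:consistent}), and (\ref{eq:couple}). Two or more later hops have probability $O(S^{-2})=O(\eps^{1/4})$. By Eq.~(\ref{eq:average}), the probability of being in $\sigma$ at $S$ and then hopping exactly once is
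\begin{equation}
\frac{\sqrt{P_+P_-}}{\pi S}+O(m\eps^{1/4}).
\end{equation}
The leading term is the same for both states, and so
\begin{equation}\label{eq:pop}
\Prob(\sigma(T)=k)=P_k+O(m\eps^{1/4}).
\end{equation}

\subsection{The error bounds}

Take any two functions of $\zeta$ bounded by one, and let $F_\pm$ be their convolutions with $\pi^{-n}e^{-|\zeta|^2}$. These are bounded by one and have a common Lipschitz constant depending only on $n$. We apply Eqs.~(\ref{eq:Edelta}) and (\ref{eq:pop}) and average over $\zeta_0$:
\begin{equation}
\Big|\Ex F_{\sigma(T)}(\zeta_T)-\sum_kP_k\,\Ex F_k(L_k\zeta_0)\Big|\le C\eps^{1/4}.
\end{equation}
Taking the supremum over the two functions and using Eq.~(\ref{eq:Q}) proves the upper bound in Eq.~(\ref{eq:main}).

For the lower bound, consider a regular trajectory that is in state $-$ at $S$ and hops exactly once afterward, at a point $x_1$ of order $\eps^{-1/4}$. For this trajectory,
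\begin{equation}
\int(\lambda-\lambda^{\rm id})\,dh=-\eps x_1^2+o(\sqrt\eps),
\end{equation}
and the range $|h|>\sqrt\eps\,x_1$ contributes only $o(\sqrt\eps)$ in absolute value. Linearizing Eq.~(\ref{eq:w}) gives
\begin{equation}\label{eq:v}
\delta=\sqrt\eps\,x_1^2\,v+o(1),\qquad v=-N\,\partial_\lambda\mathcal F(w_*,0,0).
\end{equation}
Here $N$ is the derivative of the map from $w$ on the seam to $z(T)$ along $U_+$. It is invertible because the flow crosses the seam transversally. The time component of $\mathcal F$ is $1/\dot h$, whose derivative with respect to $\lambda$ is $g|\nabla h|^2/\dot h^3>0$. Hence $v\ne0$.

Fix a nonzero vector $\xi$ in the direction of $v$, with $|\xi|\le1$, and let $F(\zeta)=1-\cos\xi\cdot\zeta$. This is the Gaussian smoothing of $1-e^{|\xi|^2/4}\cos\xi\cdot\zeta$, which is bounded by 3. The addition formula for the cosine gives
\begin{equation}\label{eq:cos}
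F(a+\delta)-F(a)\ge F(\delta)-3|\xi||a|\min(1,|\delta|).
\end{equation}
Put $x_\xi=(|\xi||v|\sqrt\eps)^{-1/2}$. By Eq.~(\ref{eq:average}), the trajectories just described with $x_\xi\le x_1\le2x_\xi$ have probability
\begin{equation}
\frac{\sqrt{P_+P_-}}{2\pi x_\xi}\,(1+o(1)).
\end{equation}
For them, $\xi\cdot\delta$ lies within $o(1)$ of $[1,4]$, so $F(\delta)\ge0.4$. Since $F\ge0$, we find $\Ex F(\delta)\ge C_0|\xi|^{1/2}\eps^{1/4}$ for small $\eps$, with $C_0>0$ independent of $\xi$.

Now use Eq.~(\ref{eq:cos}) with $a=L_{\sigma(T)}\zeta_0$. Its last term averages to $O(|\xi|\eps^{1/4})$ by Eq.~(\ref{eq:Edelta}). The population error in Eq.~(\ref{eq:pop}) contributes the same order, because $F(a)\le|\xi||a|$. With Eq.~(\ref{eq:Q}), we obtain
\begin{equation}
3\mathcal D\ge\big(C_0|\xi|^{1/2}-C|\xi|-o(1)\big)\eps^{1/4}.
\end{equation}
The bracket is positive for a sufficiently small fixed $\xi$. This completes the proof of Theorem 1.

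The error of order $\eps^{1/4}$ comes from the late hops. Suppose that hopping is switched off permanently when $x$ reaches $\eps^{-1/10}$. Equations~(\ref{eq:Adecay}), (\ref{eq:delta}), and (\ref{eq:couple}) then each contribute $O(\eps^{3/10})$, and hops before $-\eps^{-1/10}$ have probability $O(\eps^{2/5})$ in the chain. The same upper bound argument gives
\begin{equation}\label{eq:improved}
\mathcal D\le C\eps^{3/10}
\end{equation}
for this variant, with the jumps unchanged.

\section{Other momentum rules and QTSH}\label{sec:other}

We next keep Eqs.~(\ref{eq:c}) and (\ref{eq:rate}) and the motion between hops, but change the jump. Let $\Delta p^{T}$ be the jump in Eq.~(\ref{eq:jump}). We consider any rule that, for $z-z_*=O(\sqrt\eps)$, accepts a hop out of state $\sigma$ and gives
\begin{equation}\label{eq:rule}
\Delta p=\Delta p^{T}+\sqrt\eps\,\kappa_\sigma(x)+o(\sqrt\eps)
\end{equation}
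uniformly, with continuous vector functions $\kappa_\pm$. The rule is arbitrary elsewhere.

In this region, $\Delta p^T=2\sigma\sqrt\eps\,g_*\av x\,\nu/\mu+o(\sqrt\eps)$. Suppose that energy is instead conserved by the smaller of the two jumps along a continuous direction field, whose value $u_*$ at $z_*$ satisfies $u_*\cdot p_*\neq0$. Then
\begin{equation}\label{eq:direction}
\kappa_\sigma=2\sigma g_*\av x\Big(\frac{u_*}{u_*\cdot p_*}-\frac\nu\mu\Big).
\end{equation}
Velocity rescaling has $u_*=p_*$. Omitting the jump gives
\begin{equation}\label{eq:nojump}
\kappa_\sigma=-2\sigma g_*\av x\,\nu/\mu .
\end{equation}

QTSH omits the jump and adds the force\cite{martens,hgm}
\begin{equation}\label{eq:FQ}
F^Q=2\eps\omega\alpha\,d=-2\eps\dot\beta\,d,
\end{equation}
where $c_+\bar c_-=\alpha+i\beta$ and $p$ is the kinematic momentum. For QTSH we use Eq.~(\ref{eq:nojump}) and define
\begin{equation}\label{eq:kappa0}
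\kappa_0=\frac{2g_*\nu}{\mu}\int_{-\infty}^\infty\frac{\mathrm{Re}(A_+\bar A_-)}{\av x}\,dx .
\end{equation}
The integral converges by parts, since Eq.~(\ref{eq:A}) gives $\mathrm{Im}(A_+\bar A_-)'=-2\gamma_*\av x\,\mathrm{Re}(A_+\bar A_-)$. For the other rules we set $\kappa_0=0$.

Let the Landau--Zener chain hop out of the states $\sigma_i$ at the points $x_i$. Define the total excess impulse and its effect at time $T$ by
\begin{equation}
\Xi=\kappa_0+\sum_i\kappa_{\sigma_i}(x_i),\qquad B_k\Xi=M_k(T,0)\binom0\Xi .
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{For any rule satisfying Eq.~(\ref{eq:rule}), and for QTSH, $\mathcal D$ tends as $\eps\to0$ to}
\begin{equation}\label{eq:limit}
\sum_k\Big\|P_kG_k-\Ex\big[\mathbf 1_{\bar\sigma(\infty)=k}\,G_k(\,\cdot-B_k\Xi)\big]\Big\|_{L^1}.
\end{equation}
\emph{If $\kappa_\pm$ are real analytic, this limit vanishes if and only if $\kappa_\pm\equiv0$. For QTSH it is positive for every $\gamma_*>0$.}

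\medskip
We first prove Eq.~(\ref{eq:limit}) for the jump rules. Fix a large $R$, and take $m\le R$. Use the joint construction of Sec.~\ref{sec:derivation}, stopping if the chain hops before $-R$ or hops more than $R$ times. The probability of stopping tends to zero as $R\to\infty$.

Each joint hop in $|x|\le R$ now changes $w$ by $O(\sqrt\eps)$. Equations~(\ref{eq:gamma}) and (\ref{eq:cA}) therefore still hold, with constants depending on $R$, and the probability of separation before $x=R$ is $o(1)$. The bound in Eq.~(\ref{eq:latehop}) uses only the lower bound on the amplitudes and the trajectory up to its next hop. It shows that a hop after $R$ has probability at most $C/R$, with $C$ independent of $R$.

On the remaining event, each excess impulse is applied within $O(\sqrt\eps)$ of the seam. Linearizing Eq.~(\ref{eq:w}) gives
\begin{equation}\label{eq:shift}
\zeta_T=L_k\zeta_0+B_k\Xi+o(1).
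\end{equation}
The chain is independent of $\zeta_0$, and translation of a Gaussian is continuous in $L^1$. Letting $\eps\to0$ and then $R\to\infty$, and using Eq.~(\ref{eq:Q}), we obtain Eq.~(\ref{eq:limit}).

For QTSH we must also control $F^Q$. It is bounded and parallel to $\nabla h$, so in the passage it adds a term only to the $E$ component of Eq.~(\ref{eq:w}). By Eq.~(\ref{eq:FQ}), its work over any interval is
\begin{equation}
\big[-2\eps\beta\,d\cdot p\big]+2\eps\int\beta\,\frac{d}{dt}(d\cdot p)\,dt .
\end{equation}
Equation~(\ref{eq:d}) bounds $d\cdot p$ by $C\eps^{-1/2}\av x^{-2}$ and its time derivative by $C\eps^{-1}\av x^{-3}$. The work is thus $O(\sqrt\eps)$ over any interval, and $O(\sqrt\eps R^{-2})$ over an interval in $|x|\ge R$. Outside the passage, $(q,p+2\eps\beta d)$ obeys the classical equations up to $O(\eps^{3/2})$.

The preceding estimates therefore remain valid. In $|x|\le R$ we have $c\to A$ uniformly, and the work is
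\begin{equation}
2\sqrt\eps\,g_*\int_{-R}^R\frac{\mathrm{Re}(A_+\bar A_-)}{\av x}\,dx+o(\sqrt\eps).
\end{equation}
At the seam, a small change $\Delta E$ at fixed $\Pi_Y$ is a momentum change $\Delta E\,\nu/\mu$. This gives Eq.~(\ref{eq:shift}) with $\kappa_0$ from Eq.~(\ref{eq:kappa0}), up to an additional $O(R^{-2})$. Equation~(\ref{eq:limit}) follows as before.

It remains to decide when the limit is zero. The Fourier transform of $G_k$ has no zeros, and $B_k$ is injective. Hence Eq.~(\ref{eq:limit}) vanishes exactly when $\Xi=0$ with probability one. Suppose that this is so.

Beyond $x_0$, the rates of the chain are bounded and integrable. Whatever its past, the chain has a positive probability of making no further hop. The sum of $\kappa_0$ and the impulses before $x_0$ must therefore vanish with probability one. Both states are occupied at $x_0$ with positive probability. From either state $\sigma$, the chain also has a positive probability of making exactly one further hop, within any given interval on which $\bar r_\sigma>0$. Thus $\kappa_\sigma$ vanishes on every such interval.

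These intervals exist, because the relative phase of $A_+$ and $A_-$ winds indefinitely. An analytic $\kappa_\sigma$ must then vanish identically, and the converse is immediate. For QTSH, Eq.~(\ref{eq:nojump}) is nowhere zero, so the limit is positive. This completes the proof of Theorem 2.

By Eq.~(\ref{eq:direction}), an energy conserving jump succeeds only if $u_*$ is parallel to $\nu$, which is the direction of $d$ at the crossing. Velocity rescaling fails unless the packet meets the seam at normal incidence. The expression of Huang, Green, and Martens,
\begin{equation}
\Delta p=\sigma\eps\omega\,\frac{d}{d\cdot p},
\end{equation}
has $\kappa_\pm=0$. Applied at each hop, it is therefore correct in the limit for every transition probability considered here, although the QTSH dynamics from which it was obtained are not.

\section{Discussion}\label{sec:discussion}

We have derived FSSH from the Schr\"odinger equation for a single passage through an avoided crossing, at a resolution fine enough to test its momentum jumps. The jumps work because they make the outgoing trajectory nearly independent of where, and how often, it has hopped. In the variables of Eq.~(\ref{eq:w}), the hopping history enters only through the small difference between $\lambda$ and $\lambda^{\rm id}$. Any other leading-order rule in the analytic class leaves a record $\Xi$ of that history, which displaces or broadens the outgoing packets.

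This also clarifies the role of energy conservation. Quantum dynamics conserve the whole energy distribution. QTSH conserves its mean but adds the random amount $\sqrt\eps\,p_*\cdot\Xi$ to the energy of each trajectory, which is of the same order as the energy width of the packet. The resulting error is compatible with the accurate populations and mean energy reported in Ref.~\onlinecite{hgm}, since those quantities do not measure the width.

The slow rate $\eps^{1/4}$ reflects the known overcoherence of FSSH. Trajectories continue to hop after the quantum transition is over. The fluxes of these hops cancel in the populations to leading order, but Eq.~(\ref{eq:v}) shows that they leave a tail in phase space. Equation~(\ref{eq:improved}) proves that suppressing them improves the order of convergence.

The results have definite limits. They concern two states, one transversal passage through a seam of codimension one, Gaussian initial data, and a fixed value of $\gamma_*$. The constants are not claimed to be uniform as $\gamma_*$ tends to zero or infinity. Theorem 2 determines the jump to order $\sqrt\eps$, among rules that retain Tully's hopping rates. Frustrated hops do not arise on regular trajectories, so the analysis does not decide how they should be treated. Conical intersections, where the coupling vector rotates during the passage, require a separate analysis.

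\begin{thebibliography}{99}
\bibitem{tully} J. C. Tully, J. Chem. Phys. \textbf{93}, 1061 (1990).
\bibitem{martens} C. C. Martens, J. Phys. Chem. A \textbf{123}, 1110 (2019).
\bibitem{dupuy} L. Dupuy, A. Rikus, and N. T. Maitra, ``Exact-factorization-based surface-hopping without velocity adjustment,'' arXiv:2401.06878 (2024).
\bibitem{pechukas} P. Pechukas, Phys. Rev. \textbf{181}, 174 (1969).
\bibitem{herman} M. F. Herman, J. Chem. Phys. \textbf{81}, 754 (1984).
\bibitem{coker} D. F. Coker and L. Xiao, J. Chem. Phys. \textbf{102}, 496 (1995).
\bibitem{subotnik} J. E. Subotnik, W. Ouyang, and B. R. Landry, J. Chem. Phys. \textbf{139}, 214107 (2013).
\bibitem{kapral} R. Kapral, Chem. Phys. \textbf{481}, 77 (2016).
\bibitem{mash} J. R. Mannouch and J. O. Richardson, J. Chem. Phys. \textbf{158}, 104111 (2023).
\bibitem{furlanetto} D. Furlanetto and J. O. Richardson, ``An improved prescription for frustrated hops in surface hopping and MASH,'' arXiv:2612.31457 (2026).
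\bibitem{hgm} D. M. Huang, A. T. Green, and C. C. Martens, ``A first principles derivation of energy conserving momentum jumps in surface hopping simulations,'' arXiv:2309.14627 (2023).
\bibitem{hj} G. A. Hagedorn and A. Joye, Ann. Inst. Henri Poincar\'e Phys. Th\'eor. \textbf{68}, 85 (1998).
\bibitem{lu} J. Lu and Z. Zhou, Math. Comp. \textbf{87}, 2189 (2018); arXiv:1602.06459.
\bibitem{fkl} C. Fermanian Kammerer and C. Lasser, ``An Egorov theorem for avoided crossings of eigenvalue surfaces,'' arXiv:1605.03520 (2016).
\bibitem{zener} C. Zener, Proc. R. Soc. London A \textbf{137}, 696 (1932).
\bibitem{wasow} W. Wasow, \emph{Asymptotic Expansions for Ordinary Differential Equations} (Wiley, New York, 1965).
\bibitem{heller} E. J. Heller, J. Chem. Phys. \textbf{62}, 1544 (1975).
\bibitem{runeson} See, e.g., J. E. Runeson, ``On decoherence in surface hopping: the nonadiabaticity threshold,'' arXiv:2507.18381 (2025).
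\bibitem{bell} J. S. Bell, Phys. Rep. \textbf{137}, 49 (1986).
\bibitem{gt} H.-O. Georgii and R. Tumulka, Markov Process. Relat. Fields \textbf{11}, 1 (2005).
\end{thebibliography}

\end{document}
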